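\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}[1]{\dot B^{\frac d2#1}_{2,1}}
\newcommand{\rb}{\bar\rho}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ua}{u^{\rm app}}
\newcommand{\pa}{\psi^{\rm app}}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}

\title{\textbf{The hyperbolic-parabolic chemotaxis system with large data: global dynamics at critical regularity and the Keller-Segel limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

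\begin{document}
\maketitle

\begin{abstract}
We study the Euler-type chemotaxis model of vascular network formation in $\R^d$, $d\ge1$, with friction coefficient $1/\ep$. Crin-Barat, He and Shou constructed global solutions for perturbations of a linearly stable constant state that are small in critical Besov spaces. Here the data may be large. If no constant state is linearly unstable, then every datum of critical regularity with density bounded away from zero generates a global solution once $\ep$ is small, and this solution returns to equilibrium. This condition on the pressure is sharp: when it fails, some linearly stable state has large perturbations that never return to it. Without the condition, our conclusions still hold if the density perturbation is small in $L^\infty$ alone. We also prove convergence to the Keller-Segel model at the rate $\ep$, uniformly in space and time, for large ill-prepared data. The limit model has no maximum principle, and we solve it globally by a truncated relative entropy and a De Giorgi iteration.
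\end{abstract}

\section{Introduction}

Endothelial cells spread on a gel organize themselves into networks resembling capillary beds. Their motion has inertia and is guided by a chemical that they release. Gamba et al.\ \cite{gamba} modelled this process by the hyperbolic-parabolic chemotaxis system
\begin{equation}\label{HPC}\tag{HPC}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+\tfrac1\ep\rho u=\mu\rho\nabla\phi,\\
&\partial_t\phi-\Delta\phi+b\phi=a\rho,\qquad x\in\R^d,\quad t>0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and velocity $u$ of the cells, and the concentration $\phi$ of the chemical. We take $a,b,\ep>0$, $\mu\ge0$, and $P\in C^\infty(0,\infty)$ with $P'>0$. Solutions tend at spatial infinity to a constant state $(\rb,0,\bar\phi)$, where $\rb>0$ and $\bar\phi=a\rb/b$. This state is linearly stable when
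\begin{equation}\label{stab}
P'(\rb)>\kappa\rb,\qquad \kappa:=\frac{a\mu}{b}.
\end{equation}

For $\mu=0$, the first two equations are the damped Euler system. Friction prevents singularities for small data, but not for all large data \cite{STW}. Crin-Barat and Danchin \cite{CD} obtained small solutions in critical spaces, with bounds uniform in $\ep$. In \cite{CHTZZ}, the $L^2$ norm of the data may be large if their third derivatives are small. Peng \cite{peng} discovered that, for the isothermal pressure, arbitrarily large Sobolev data away from vacuum give global solutions when $\ep$ is small. His result was recently extended to the isothermal repulsive Euler-Poisson system, by Choi and Jung \cite{CJ} on $\mathbb T^d$ with $2\le d\le4$, and by Peng, Shou and Xu \cite{PSX} on $\R^d$ with $d\le5$. In these three works the limit equation has linear diffusion and obeys a maximum principle, which supplies the bounds on the density.

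For \eqref{HPC} in several dimensions, all the results on global smooth solutions that we know concern small perturbations. Di Russo and Sepe \cite{DS} treated small $\rb$. Liu, Peng and Wang \cite{LPW} proved stability and convergence to diffusion waves in $\R^3$ under \eqref{stab}. Chen, Wang and Wu \cite{CWW} weakened the assumption on $\phi_0$, and proved instability when the inequality in \eqref{stab} is reversed. The work closest to ours is that of Crin-Barat, He and Shou \cite{CHS}. Up to equivalence of norms, their Theorem 2.1 gives a global solution for $0<\ep<1$ if \eqref{stab} holds and
\begin{equation}\label{CHSsmall}
\|(\rho_0-\rb,u_0,\phi_0-\bar\phi)\|_{\B{}}+\ep\|(\rho_0-\rb,u_0,\nabla\phi_0)\|_{\B{+1}}\ll1 .
\end{equation}
The first term has to be small however strong the friction is.

The regime $\ep\to0$ is described by $(\rho^\ep,u^\ep,\phi^\ep)(t,x):=(\rho,u/\ep,\phi)(t/\ep,x)$, which solves
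\begin{equation}\label{HPCe}\tag{${\rm HPC}_\ep$}
\left\{\begin{aligned}
&\partial_t\rho^\ep+\dv(\rho^\ep u^\ep)=0,\\
&\ep^2\rho^\ep(\partial_tu^\ep+u^\ep\cdot\nabla u^\ep)+\nabla P(\rho^\ep)+\rho^\ep u^\ep=\mu\rho^\ep\nabla\phi^\ep,\\
&\ep\partial_t\phi^\ep-\Delta\phi^\ep+b\phi^\ep=a\rho^\ep.
\end{aligned}\right.
\end{equation}
Its formal limit is the Keller-Segel model
\begin{equation}\label{KS}\tag{KS}
\partial_t\rho^*+\dv(\rho^*u^*)=0,\qquad \rho^*u^*=-\nabla P(\rho^*)+\mu\rho^*\nabla\phi^*,\qquad (b-\Delta)\phi^*=a\rho^*.
\end{equation}
Limits of this kind were studied on bounded time intervals in \cite{DD,LT}. For small data, a global rate $\ep$ in $\B{-1}$ was proved in \cite{CHS}. For the local stability of constant states of \eqref{KS} with linear diffusion, see \cite{CKKW,MWY}.

Our aim is to remove the smallness in \eqref{CHSsmall}, in every dimension and with no additional regularity. Three features separate this problem from those in \cite{peng,CJ,PSX}. The force is attractive, so \eqref{KS} has no maximum principle. The diffusion is nonlinear and may degenerate at vacuum. Finally, data in homogeneous critical spaces may have infinite energy.

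Section \ref{s2} contains the statements and an outline of the method. Section \ref{s3} constructs the global solutions of \eqref{HPC}. Section \ref{s4} treats their large-time behavior and the sharpness of the pressure condition. Section \ref{s5} solves \eqref{KS} for large data and gives the error estimates. Notation and technical lemmas are in Section \ref{s6}.

\section{Main results and strategy of proof}\label{s2}

\subsection{Main results}

Set $X:=\B{}\cap\B{+1}$ and
\[
\E(t):=\|(\rho-\rb,u)(t)\|_X+\|\phi(t)-\bar\phi\|_{\B{}},\qquad \E_0:=\E(0).
\]
The following condition says that no constant state is linearly unstable:
\begin{equation}\label{glob}
P'(s)\ge\kappa s\qquad\text{for all }s>0 .
\end{equation}
Let $\alpha_0=\alpha_0(d,P,\rb,a,b,\mu)>0$ be the constant of Lemma \ref{small}. We call $\rho_0^*$ \emph{admissible} if $\rho_0^*-\rb\in X$, $\inf\rho_0^*>0$, and at least one of the following holds:
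\begin{itemize}
\item[(A)] the pressure satisfies \eqref{glob};
\item[(B)] $\|\rho_0^*-\rb\|_{L^\infty}\le\alpha_0$.
\end{itemize}
Neither case restricts the size of $\rho_0^*-\rb$ in $X$.

\begin{theorem}[Global well-posedness for the HPC system]\label{T1}
Let $d\ge1$, assume \eqref{stab}, and let $\rho_0^*$ be admissible. There are $\eta,C>0$, depending only on $\rho_0^*,d,P,\rb,a,b,\mu$, with the following property. If $0<\ep\le1$, $(\rho_0-\rb,u_0)\in X$, $\phi_0-\bar\phi\in\B{}$ and
\begin{equation}\label{delta}
\delta:=\|\rho_0-\rho_0^*\|_{\B{}}+\ep\E_0\le\eta,
\end{equation}
then \eqref{HPC} has a unique global solution with $C^{-1}\le\rho\le C$ and
\[
(\rho-\rb,u)\in C(\R_+;X),\qquad \phi-\bar\phi\in C(\R_+;\B{})\cap L^1(\R_+;\B{+2}).
\]
It satisfies
\begin{equation}\label{bounds}
\ep\sup_{t\ge0}\E(t)\le C\delta,\qquad
\|\rho-\rb\|_{L^\infty(\B{})}+\|u\|_{L^1(\B{+1})}+\ep\|\phi-\bar\phi\|_{L^1(\B{+2})}\le C.
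\end{equation}
In particular, if $\rho_0$ is admissible, the single condition $\ep\E_0\le\eta(\rho_0)$ gives a global solution with $\E(t)\le C\E_0$.
\end{theorem}

\begin{remark}
The choice $\rho_0^*\equiv\rb$ already covers all data satisfying \eqref{CHSsmall}. For every admissible $\rho_0^*$, the velocity and the concentration may have size comparable to $1/\ep$. Moreover, $\phi_0$ needs two derivatives fewer than in {\rm\cite{CHS}}. We do not obtain an explicit value of $\eta$.
\end{remark}

\begin{remark}
For $P(s)=As^2$, condition \eqref{glob} follows from \eqref{stab}. It also holds for $P(s)=\frac\kappa2s^2+As^\gamma$ with $A,\gamma>0$. When $\mu=0$, both conditions are automatic. Theorem \ref{T1} therefore extends the global existence result of {\rm\cite{peng}} for the damped Euler system to all pressures with $P'>0$, and to critical regularity.
\end{remark}

The next result describes the large-time behavior and explains the role of \eqref{glob}.

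\begin{theorem}[Large-time behavior and sharpness]\label{T2}
{\rm(i)} The solutions of Theorem \ref{T1} satisfy
\[
\|(\rho-\rb,u,\phi-\bar\phi)(t)\|_{\B{}}\to0\qquad\text{as }t\to\infty.
\]
{\rm(ii)} Suppose that $P'(s)-\kappa s$ takes both signs. Then there exist $\rb$ satisfying \eqref{stab}, a number $\nu>0$, and data with $\rho_0>0$ and $(\rho_0-\rb,u_0,\phi_0-\bar\phi)\in C_c^\infty$, such that for every $\ep>0$ the solution obeys $\|\rho(t)-\rb\|_{L^\infty}\ge\nu$ throughout its lifespan.
\end{theorem}

\begin{remark}
Consider pressures for which at least one state satisfies \eqref{stab}. Among them, \eqref{glob} is necessary and sufficient for every such state to attract all data away from vacuum under strong friction. We do not claim that it is necessary for one given $\rb$.
\end{remark}

Theorem \ref{T1} rests on the following result for the limit model.

\begin{theorem}[Global well-posedness for the Keller-Segel model]\label{T3}
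Let $d\ge1$, assume \eqref{stab}, and let $\rho_0^*$ be admissible. Then \eqref{KS} has a unique global solution with datum $\rho_0^*$ such that $0<\inf\rho^*\le\sup\rho^*<\infty$ and
\begin{equation}\label{KSreg}
\rho^*-\rb\in C(\R_+;X)\cap\widetilde L^\infty(\R_+;X)\cap L^1(\R_+;\B{+2}\cap\B{+3}).
\end{equation}
Moreover, $\rho^*(t)-\rb\to0$ in $\B{}$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Relaxation limit]\label{T4}
In the setting of Theorem \ref{T1}, with time norms taken over $\R_+$,
\begin{equation}\label{rate}
\|\rho^\ep-\rho^*\|_{L^\infty(\B{})\cap L^2(\B{+1})}+\|u^\ep-u^*\|_{L^1(\B{+1})}+\|\phi^\ep-\phi^*\|_{L^1(\B{+2})}\le C\delta .
\end{equation}
For fixed data with $\rho_0=\rho_0^*$, the right-hand side equals $C\E_0\ep$.
\end{theorem}

\begin{remark}
No compatibility between $\rho_0$, $u_0$ and $\phi_0$ is required. The uniform-in-time norm of the density and the norm of the velocity are one derivative higher than in {\rm\cite{CHS}}. In particular, the rate $\ep$ holds for the density in $L^\infty(\R_+\times\R^d)$.
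\end{remark}

\subsection{Strategy of proofs}

We write $\|\cdot\|$ for the $L^2$ norm, $f_j:=\Dj f$, and
\[
|f|_k:=\|f\|_{\B{+k}},\qquad |f|_\sharp:=\sum_j2^{jd/2}\min(1,4^j)\|f_j\|.
\]
As in \cite{CHS}, we use the enthalpy $h(s):=\int_{\rb}^sP'(y)y^{-1}dy$ and the notation
\[
\sigma:=\rho-\rb,\quad n:=h(\rho),\quad\psi:=\phi-\bar\phi,\quad c:=P'(\rho),\quad c_0:=P'(\rb),\quad c_1:=a\rb/c_0 .
\]
We also set
\[
g(s):=h(s)-\kappa s,\qquad K:=b(b-\Delta)^{-1},\qquad L:=(c_0-\kappa\rb K)\Delta .
\]
Thus \eqref{stab} reads $g'(\rb)>0$, and \eqref{glob} reads $g'\ge0$. The kernel of $K$ is positive and has mass one. Its gradient is integrable, and both decay exponentially. As observed in \cite{CHS}, \eqref{stab} makes the symbol of $-L$ comparable to $|\xi|^2$.

\medskip\noindent\textbf{Global well-posedness for the HPC system.}
Like \cite{peng,CJ,PSX}, we compare the solution with that of the limit equation. Here the whole bootstrap is carried out on the difference, in a hybrid norm adapted to the threshold $|\xi|\sim1/\ep$ of \cite{CD}. We use a frequency-localized Lyapunov functional in the tradition of \cite{BZ,CD,CHS}. It contains a variable-coefficient version of the corrected density used in \cite{CJ}. The weights are chosen so that $c$ is differentiated only along the flow, and so $c-c_0$ need not be small. On short time intervals the chemotactic force is of lower order. For large times it must be kept in the principal part at low frequencies, but by then $\rho^*$ is close to $\rb$.

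\medskip\noindent\textbf{Sharpness.}
If \eqref{glob} fails, some stable constant state does not minimize the free energy. Data of lower energy cannot approach it.

\medskip\noindent\textbf{The Keller-Segel model.}
In case (B) we close an estimate at the level of $L^\infty$, in the spirit of Koch and Lamm \cite{KL}. In case (A) we show that the solution eventually satisfies (B). The Boltzmann entropy is a familiar auxiliary functional for such gradient flows (see \cite{MMS}), and it is dissipated under \eqref{glob}. Since it may be infinite, we subtract a small solution carrying the low frequencies, following the splitting idea of \cite{cal,GIP}. The usual relative entropy would then produce errors of the size of $P(\rho)$. A truncation removes them, so no growth condition on $P$ is needed. De Giorgi's method, applied to truncated entropies, turns the resulting integral bounds into pointwise ones.

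\section{Global well-posedness for the HPC system}\label{s3}

In this section we use Theorem \ref{T3}, whose proof in Subsection \ref{s51} is independent. We work with \eqref{HPCe} and drop the superscript $\ep$. With $D_t:=\partial_t+u\cdot\nabla$, the system reads
\begin{equation}\label{sys}
D_tn+c\dv u=0,\qquad \ep^2D_tu+u+\nabla n=\mu\nabla\psi,\qquad \ep\partial_t\psi+(b-\Delta)\psi=a\sigma,
\end{equation}
and $u(0)=u_0/\ep$. For small $\eta$, \eqref{delta} keeps $\rho_0$ in a fixed compact subset of $(0,\infty)$. We consider the maximal solution given by Lemma \ref{local}.

Constants may depend on $\rho^*$, but not on $\ep$, $t$ or the data. Note that $\ep|\sigma^*(0)|_0\le\delta$. Hence either $\rho^*\equiv\rb$ or $\ep\lesssim\delta$. In both cases, \emph{$\ep$ times any finite norm of $\sigma^*$, $n^*$, $u^*$ or $\psi^*$ is $O(\delta)$}.

\subsection{The error system}

By \eqref{KSreg} and interpolation, as functions of time,
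\begin{equation}\label{star}
|\sigma^*|_0\in L^\infty,\qquad|\sigma^*|_1\in L^2\cap L^\infty,\qquad|\sigma^*|_2\in L^1\cap L^2,\qquad|\sigma^*|_3\in L^1.
\end{equation}
Since $u^*=-\nabla n^*+\kappa\nabla K\sigma^*$, Lemma \ref{tame} gives $|n^*|_{k+1}+|u^*|_k\lesssim|\sigma^*|_{k+1}$ for $k=0,1,2$. It also shows that $\partial_t\sigma^*=-\dv(\rho^*u^*)$ and $\partial_tn^*=-u^*\cdot\nabla n^*-c^*\dv u^*$ belong to $L^1(\R_+;X)$. Thus $|\partial_tu^*|_0+|\partial_t\psi^*|_0\in L^1$.

Choose $J\in\mathbb Z$ with $1\le\ep2^J<2$, and set $\ua:=\dot S_Ju^*$ and $v:=\ua-u^*$. Then
\begin{equation}\label{cut}
|\ua|_k+\ep|\ua|_{k+1}+|v|_k\lesssim|u^*|_k,\qquad |v|_k\lesssim\ep|u^*|_{k+1},
\end{equation}
and the same holds for time derivatives. Let $\pa$ solve $\ep\partial_t\pa+(b-\Delta)\pa=a\sigma^*$ with datum $\psi_0$. The difference $\pa-\psi^*$ solves the same equation with source $-\ep\partial_t\psi^*$. By \eqref{heat1},
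\begin{equation}\label{psiapp}
\int_0^\infty\big(|\pa-\psi^*|_1+|\pa-\psi^*|_2\big)\lesssim\delta .
\end{equation}
The errors $N:=n-n^*$, $\Sigma:=\rho-\rho^*$, $U:=u-\ua$ and $\Psi:=\psi-\pa$ satisfy
\begin{equation}\label{err}
\left\{\begin{aligned}
&D_tN+c\dv U=F:=F^0-U\cdot\nabla n^*-(c-c^*)\dv\ua,\\
&\ep^2D_tU+U+\nabla N-\mu\nabla\Psi=G:=G^0-\ep^2U\cdot\nabla\ua,\\
&\ep\partial_t\Psi+(b-\Delta)\Psi=a\Sigma,\qquad\Psi(0)=0,
\end{aligned}\right.
\end{equation}
where
\[
F^0:=-v\cdot\nabla n^*-c^*\dv v,\qquad G^0:=-v-\ep^2(\partial_t\ua+\ua\cdot\nabla\ua)+\mu\nabla(\pa-\psi^*).
\]
By \eqref{star}, \eqref{cut} and Lemma \ref{tame},
\[
|F^0|_0+\ep|F^0|_1+\|G^0-\mu\nabla(\pa-\psi^*)\|_X\lesssim\ep\big(|\sigma^*|_2+|\sigma^*|_3+|\partial_tu^*|_0\big).
\]
Together with \eqref{psiapp}, this gives
\begin{equation}\label{cons}
\int_0^\infty\big(|F^0|_0+\ep|F^0|_1+|G^0|_0+|G^0|_1\big)\lesssim\delta .
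\end{equation}

We measure the errors by
\[
E_j:=(1+\ep2^j)\|N_j\|+\ep^22^j\|U_j\|,\qquad H_j:=\frac{4^j}{1+\ep2^j}\|N_j\|+2^j\|U_j\|,
\]
\[
\Y:=\sum_j2^{jd/2}E_j,\qquad\D:=\sum_j2^{jd/2}H_j,\qquad
\Z_j(s,t):=\sup_{[s,t]}E_j+\int_s^tH_j,\qquad \Z(t):=\sum_j2^{jd/2}\Z_j(0,t).
\]
The function $\Z$ is continuous, and
\begin{equation}\label{interp}
\Y=|N|_0+\ep|N|_1+\ep^2|U|_1,\qquad|U|_1+|N|_\sharp\lesssim\D,\qquad|N|_1^2\le\Y\D .
\end{equation}
By \eqref{delta}, \eqref{cut} and Lemma \ref{tame}, we have $\Z(0)+\ep^2|U(0)|_0\lesssim\delta$.

Fix $\zeta_0\in(0,1]$ so small that $|N|_0\le\zeta_0$ confines $\rho$ to a fixed compact subset of $(0,\infty)$. Until Subsection \ref{s34} we assume that $\delta\le1$ and $\Z(t)\le\zeta_0$. Then $\int_0^t|u|_1\lesssim1$. Both $\Sigma$ and $c-c^*$ have the form $N\Phi(n,n^*)$ with $\Phi$ smooth. Lemma \ref{tame} therefore gives
\begin{equation}\label{diff}
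|(\Sigma,c-c^*)|_0\lesssim|N|_0,\qquad|(\Sigma,c-c^*)|_1\lesssim|N|_1+|N|_0|\sigma^*|_1 .
\end{equation}
The function $Q:=a\Sigma-c_1N$ has the same form, with $\Phi(0,0)=0$. Hence
\begin{equation}\label{Q}
|Q|_\sharp\lesssim(|\sigma^*|_0+\Y)\D+|\sigma^*|_2\Y .
\end{equation}
From \eqref{heat2}, \eqref{interp} and \eqref{diff}, we also get
\begin{equation}\label{Psi}
|\Psi(t)|_0+\big\||(N,\Sigma,\Psi)|_1\big\|_{L^2(0,t)}\lesssim\Z(t).
\end{equation}

Let $\theta\in(0,1)$, to be fixed later. By Theorem \ref{T3}, we can divide $\R_+$ into intervals $I_m=[t_m,t_{m+1}]$ for $0\le m<M$, and $I_M=[t_M,\infty)$, so that
\begin{equation}\label{part}
\big\||\sigma^*|_2\big\|_{L^1(I_m)}+\big\||\sigma^*|_1+|\sigma^*|_2\big\|_{L^2(I_m)}\le\theta\ \ (m\le M),\qquad|I_m|\le\theta\ \ (m<M),\qquad\sup_{I_M}|\sigma^*|_0\le\theta.
\end{equation}
This partition depends only on $\rho^*$ and $\theta$. The constants in Lemmas \ref{source}--\ref{high} do not depend on $\theta$ or $m$. Put
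\[
\mathcal B(t):=\delta+\big(\theta+\delta+\Z(t)\big)\Z(t).
\]

\begin{lemma}\label{source}
We have $|U|_0\le\omega_0+\omega_1$, where, with norms over $(0,t)$,
\begin{equation}\label{omega}
\|\omega_0\|_{L^1}+\ep\|\omega_0\|_{L^2}+\ep^2\|\omega_0\|_{L^\infty}\lesssim\delta,\qquad\|\omega_1\|_{L^2}+\ep\|\omega_1\|_{L^\infty}\lesssim\Z(t).
\end{equation}
Moreover, $\int_{t_m}^t\mathcal R\lesssim\mathcal B(t)$ for $t\in I_m$, where
\[
\mathcal R:=|F|_0+\ep|F|_1+|G|_1+|u|_1\Y+(\Y+\delta)\D+|\sigma^*|_1|U|_0 .
\]
\end{lemma}

\begin{proof}
Apply $\Dj$ to the second equation of \eqref{err}, estimate $e^{t/\ep^2}U_j$ in $L^2$, and sum with the weights $2^{jd/2}$. By \eqref{com1}, the transport terms and $U\cdot\nabla\ua$ contribute a Gr\"onwall factor $\exp\big(C\int_0^t(|u|_1+|\ua|_1)\big)\lesssim1$. With $k_\ep(t):=\ep^{-2}e^{-t/\ep^2}$, we may thus take
\begin{equation}\label{omdef}
\omega_0:=C\big(\ep^2|U(0)|_0\,k_\ep+k_\ep*|G^0|_0\big),\qquad\omega_1:=Ck_\ep*\big(|N|_1+|\Psi|_1\big).
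\end{equation}
Young's inequality, \eqref{cons} and \eqref{Psi} give \eqref{omega}.

Next, by Lemma \ref{tame}, \eqref{cut} and \eqref{diff},
\begin{align*}
|F-F^0|_0&\lesssim|\sigma^*|_1|U|_0+|\sigma^*|_2\Y,\\
\ep|F-F^0|_1&\lesssim\ep|\sigma^*|_1|U|_1+\ep|\sigma^*|_2|U|_0+|\sigma^*|_2\Y,\\
|G-G^0|_1&\lesssim\ep|\sigma^*|_2|U|_0+|\sigma^*|_2\Y .
\end{align*}
Since $\ep|\sigma^*|_1\lesssim\delta$ and $|u|_1\lesssim|\sigma^*|_2+\D$, it follows that
\[
\mathcal R\lesssim|F^0|_0+\ep|F^0|_1+|G^0|_1+(\Y+\delta)\D+|\sigma^*|_2\Y+(|\sigma^*|_1+\ep|\sigma^*|_2)(\omega_0+\omega_1).
\]
The integral of the last term over $[t_m,t]$ is at most
\[
\big\||\sigma^*|_1\big\|_{L^\infty}\|\omega_0\|_{L^1}+\big\||\sigma^*|_2\big\|_{L^2}\,\ep\|\omega_0\|_{L^2}+\theta\|\omega_1\|_{L^2}\lesssim\delta+\theta\Z(t).
\]
The other terms are bounded using \eqref{cons} and \eqref{part}.
\end{proof}

\subsection{Low-frequency analysis}

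The low frequencies need a separate treatment only on the last interval.

\begin{lemma}\label{low}
For every fixed integer $j_0$ and every $t\in I_M$,
\[
\sum_{j\le j_0}2^{jd/2}\Z_j(t_M,t)\le C(j_0)\big(\Z(t_M)+\mathcal B(t)\big).
\]
\end{lemma}

\begin{proof}
All integrals and suprema are over $[t_M,t]$. Rewrite \eqref{err} as
\begin{equation}\label{const}
\partial_tN+c_0\dv U=\tilde F,\quad\ \ep^2\partial_tU+U+\nabla N-\mu\nabla\Psi=\tilde G,\quad\ \ep\partial_t\Psi+(b-\Delta)\Psi-c_1N=Q,
\end{equation}
where $\tilde F:=F-u\cdot\nabla N-(c-c_0)\dv U$ and $\tilde G:=G-\ep^2u\cdot\nabla U$. We claim that, for $j\le j_0$,
\begin{equation}\label{lowlin}
\Z_j(t_M,t)\lesssim\mathcal I_j:=E_j(t_M)+\ep4^j\|\Psi_j(t_M)\|+\int\big(\|\tilde F_j\|+2^j\|\tilde G_j\|+4^j\|Q_j\|\big).
\end{equation}

Suppose first that $\ep4^j\le\gamma$, where $\gamma\le1$ is a small constant. The last two equations of \eqref{const} give
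\begin{equation}\label{slave}
\ep^22^j\sup\|U_j\|+\ep4^j\sup\|\Psi_j\|+\int\big(2^j\|U_j\|+4^j\|\Psi_j\|\big)\lesssim\mathcal I_j+4^j\int\|N_j\|.
\end{equation}
Introduce the effective unknown
\[
Z:=N-\ep^2c_0\dv U-\ep\mu c_0\Delta(b-\Delta)^{-1}\Psi .
\]
Since $\mu c_0c_1=\kappa b\rb$, it solves
\[
\partial_tZ-LZ=L(N-Z)+\tilde F-c_0\dv\tilde G-\mu c_0\Delta(b-\Delta)^{-1}Q .
\]
By \eqref{stab}, we obtain $\sup\|Z_j\|+4^j\int\|Z_j\|\lesssim\mathcal I_j+4^j\int\|N_j-Z_j\|$. On the other hand, $\|N_j-Z_j\|\lesssim\ep^22^j\|U_j\|+\ep4^j\|\Psi_j\|$, so \eqref{slave} yields
\[
4^j\int\|N_j-Z_j\|\lesssim\gamma\Big(\mathcal I_j+4^j\int\|N_j\|\Big).
\]
For small $\gamma$, these two bounds give $4^j\int\|N_j\|+\sup\|Z_j\|\lesssim\mathcal I_j$. Using \eqref{slave} again and $\ep2^j\le1$, we get \eqref{lowlin}.

If $\ep4^j>\gamma$ and $j\le j_0$, then $(\ep,|\xi|)$ lies in a fixed compact subset of $(0,1]\times(0,\infty)$. The eigenvalues of \eqref{const} are $-\ep^{-2}$, for the divergence-free part of $U$, and the roots of
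\[
(\ep^2\lambda^2+\lambda+c_0|\xi|^2)(\ep\lambda+b+|\xi|^2)-a\mu\rb|\xi|^2=:\sum_{i=0}^3p_i\lambda^i.
\]
By \eqref{stab}, all the $p_i$ are positive. Also $p_2p_1>\ep^3c_0|\xi|^2(b+|\xi|^2)\ge p_3p_0$. By the Routh-Hurwitz criterion, the roots have negative real parts. By compactness, the semigroup decays exponentially, uniformly on this set. Duhamel's formula gives \eqref{lowlin}, since all the weights are comparable to $1$.

It remains to sum the $\mathcal I_j$. The terms at time $t_M$ are $O(\Z(t_M))$ by \eqref{Psi}. The terms $F$, $G$ and $Q$ contribute $O(\mathcal B(t))$ by Lemma \ref{source}, \eqref{Q} and \eqref{part}. By \eqref{part} and \eqref{omega},
\[
|(c-c_0)\dv U|_0+\ep^2|u\cdot\nabla U|_0\lesssim\big(|n|_0+\ep^2|u|_0\big)\D\lesssim\big(\theta+\delta+\Z(t)\big)\D .
\]
Finally, we estimate $u\cdot\nabla N$ both directly and in the form $\dv(Nu)-N\dv u$. This gives
\[
\sum_{j\le j_0}2^{jd/2}\|\Dj(u\cdot\nabla N)\|\lesssim|u|_0\min(|N|_0,|N|_1)+|u|_1\Y\lesssim\omega_0\Y+(|\sigma^*|_1+\omega_1)|N|_1+\mathcal R .
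\]
The integral of the right-hand side is $O(\mathcal B(t))$ by \eqref{Psi}, \eqref{part} and Lemma \ref{source}.
\end{proof}

\subsection{High-frequency analysis}

The next estimate keeps the variable coefficient $c$ and holds at every frequency. We use it for all $j$ on the short intervals, and for large $j$ on $I_M$.

\begin{lemma}\label{high}
There are functions $R_j\ge0$ with $\sum_j2^{jd/2}R_j\lesssim\mathcal R$ such that, for all $j\in\mathbb Z$ and $s\le t$,
\begin{equation}\label{highest}
\Z_j(s,t)\le C_1\Big(E_j(s)+\|\Psi_j(s)\|+\int_s^t\big(R_j+a\|\Sigma_j\|\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Localize the first two equations of \eqref{err}, and also the divergence of the second:
\begin{equation}\label{loc}
\left\{\begin{aligned}
&D_tN_j+c\dv U_j=f^1:=F_j+[u\cdot\nabla,\Dj]N+[c,\Dj]\dv U,\\
&\ep^2D_tU_j+U_j+\nabla N_j=f^2:=\mu\nabla\Psi_j+G_j+\ep^2[u\cdot\nabla,\Dj]U,\\
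&\ep^2D_t\dv U_j+\dv U_j+\Delta N_j=f^3,
\end{aligned}\right.
\end{equation}
where $f^3:=\mu\Delta\Psi_j+\dv G_j+\ep^2[u\cdot\nabla,\Dj]\dv U-\ep^2\Dj(\partial_iu^l\partial_lU^i)$. We claim that
\begin{equation}\label{Tj}
T_j:=\|\nabla u\|_{L^\infty}E_j+(1+\ep2^j)\|f^1\|+2^j\|f^2\|+\|f^3\|\le C4^j\|\Psi_j\|+R_j,
\end{equation}
with $R_j$ as in the statement. By \eqref{com1} and Lemma \ref{tame}, the terms containing $u$ sum to $O(|u|_1\Y)$. For the remaining commutator, \eqref{com1} gives
\[
\ep\sum_j2^{j(d/2+1)}\|[c,\Dj]\dv U\|\lesssim\ep|n|_1|U|_1\lesssim(\Y+\delta)\D .
\]
At the lower index we split $c=c^*+(c-c^*)$. We use \eqref{com1} for the first part and the product law for the second:
\[
\sum_j2^{jd/2}\|[c,\Dj]\dv U\|\lesssim|\sigma^*|_1|U|_0+|N|_0|U|_1 .
\]
This proves \eqref{Tj}.

Set $z_j:=N_j-\ep^2c\dv U_j$ and define
\[
\mathcal L_j:=\int\Big(\frac{z_j^2}{c}+\ep^2|\nabla N_j|^2+\ep^24^j\Big(\frac{N_j^2}{c}+\ep^2|U_j|^2\Big)\Big)dx .
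\]
Since $c\sim1$, Bernstein's inequality gives $\mathcal L_j\sim E_j^2$. By \eqref{sys}, $|D_tc|\lesssim|\dv u|$. By \eqref{loc},
\[
D_tz_j=c\Delta N_j+f^1-cf^3-\ep^2(D_tc)\dv U_j .
\]
We use the identity $\frac d{dt}\int f=\int(D_tf+f\dv u)$, and the bound $|\int\Delta N_j\,u\cdot\nabla N_j|\lesssim\|\nabla u\|_{L^\infty}\|\nabla N_j\|^2$ obtained by integrating by parts. They give
\begin{align*}
\frac12\frac d{dt}\int\frac{z_j^2}c&=-\|\nabla N_j\|^2-\ep^2\int c\dv U_j\,\Delta N_j+O(T_jE_j),\\
\frac{\ep^2}2\frac d{dt}\|\nabla N_j\|^2&=\ep^2\int c\dv U_j\,\Delta N_j+O(T_jE_j),\\
\frac{\ep^24^j}2\frac d{dt}\int\Big(\frac{N_j^2}c+\ep^2|U_j|^2\Big)&=-\ep^24^j\|U_j\|^2+O(T_jE_j).
\end{align*}
The cross terms cancel exactly. With $\lambda_j:=4^j(1+\ep2^j)^{-2}$, we have $\|\nabla N_j\|^2+\ep^24^j\|U_j\|^2\gtrsim\lambda_jE_j^2$. Hence $\frac d{dt}\mathcal L_j+C^{-1}\lambda_j\mathcal L_j\lesssim T_j\sqrt{\mathcal L_j}$, and so
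\begin{equation}\label{lyap}
\sup_{[s,t]}E_j+\lambda_j\int_s^tE_j\lesssim E_j(s)+\int_s^tT_j .
\end{equation}
The quantity $\lambda_jE_j$ controls the first term of $H_j$. It also controls the second term when $\ep2^j\ge1$. When $\ep2^j<1$, the second equation of \eqref{loc} gives
\[
2^j\int_s^t\|U_j\|\lesssim E_j(s)+\int_s^t\big(4^j\|N_j\|+T_j\big)\lesssim E_j(s)+\int_s^t\big(\lambda_jE_j+T_j\big).
\]
Thus the right-hand side of \eqref{lyap} bounds $\Z_j(s,t)$. We conclude with \eqref{Tj} and the estimate $4^j\int_s^t\|\Psi_j\|\lesssim\|\Psi_j(s)\|+a\int_s^t\|\Sigma_j\|$, which follows from \eqref{heat1}.
\end{proof}

\subsection{Global existence and uniqueness}\label{s34}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t\in I_m$ with $m<M$. By \eqref{diff} and \eqref{part}, $\int_{t_m}^t|\Sigma|_0\lesssim\theta\Z(t)$. Sum \eqref{highest} over all $j$, with $s=t_m$. Using \eqref{Psi} and Lemma \ref{source}, we obtain
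\begin{equation}\label{step}
\Z(t)\le C_2\big(\Z(t_m)+\delta\big)+C_2\big(\theta+\delta+\Z(t)\big)\Z(t).
\end{equation}

Now let $t\in I_M$, and write $a\Sigma=c_1N+Q$. For $j\ge0$ we have $H_j\ge2^{j-1}\|N_j\|$. Fix $j_0\ge0$ with $2^{j_0}\ge4C_1c_1$. For $j>j_0$, the term $C_1c_1\int\|N_j\|$ in \eqref{highest} is absorbed by the left-hand side. The terms $Q_j$ with $j>j_0$ contribute at most $C\int_{t_M}^t|Q|_\sharp\lesssim\mathcal B(t)$. Adding Lemma \ref{low}, we see that \eqref{step} holds for $m=M$ too. The constant $C_2$ is independent of $\theta$ and $m$.

Choose $\theta$, $\eta$ and $\zeta\le\zeta_0$ such that $C_2(\theta+\eta+\zeta)\le\frac12$. This fixes $M$. As long as $\Z(t)\le\zeta$, \eqref{step} gives $\Z(t)\le2C_2(\Z(t_m)+\delta)$ on $I_m$. Since $\Z(0)\lesssim\delta$, induction on $m$ yields
\begin{equation}\label{final}
\Z(t)\le C_3\delta .
\end{equation}
Decrease $\eta$ so that $C_3\eta<\zeta$. By continuity, \eqref{final} then holds on the whole lifespan.

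Consequently $C^{-1}\le\rho\le C$. By \eqref{final}, \eqref{omega} and \eqref{heat2},
\[
\ep\|\sigma(t)\|_X+\ep^2\|u(t)\|_X+\ep|\psi(t)|_0\lesssim\delta .
\]
Lemma \ref{local} now shows that the solution is global and unique. Finally, \eqref{heat1}, \eqref{interp} and \eqref{Q} give
\begin{equation}\label{Psi2}
\int_0^\infty|\Psi|_2\lesssim\int_0^\infty\big(|N|_\sharp+|Q|_\sharp\big)\lesssim\delta .
\end{equation}
With \eqref{star} and \eqref{psiapp}, we get $\sup_t|\sigma|_0+\int_0^\infty(|u|_1+|\psi|_2)\le C$. Undoing the scaling gives \eqref{bounds}.
\end{proof}

\section{Large-time behavior}\label{s4}

\subsection{Return to equilibrium}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Fix $\ep$ and keep the notation of Section \ref{s3}. Each $\|N_j\|$ is integrable in time by \eqref{final}. It is also uniformly continuous, because $|\partial_tn|_0\in L^\infty$ and $|\partial_tn^*|_0\in L^1$. Hence it tends to zero. Since $\sum_j2^{jd/2}\sup_t\|N_j\|<\infty$, dominated convergence gives $|N(t)|_0\to0$. Then $|\sigma(t)|_0\to0$ by Theorem \ref{T3}, and $|\psi(t)|_0\to0$ by \eqref{heat2}.

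The functions $\omega_0$ and $\omega_1$ in \eqref{omdef} tend to zero, since $|G^0|_0\in L^1$ and $|N|_1+|\Psi|_1\in L^2$. Also $|\ua|_0\lesssim\ep^{-1}|\sigma^*|_0\to0$. Thus $|u(t)|_0\to0$.
\end{proof}

\subsection{Sharpness of the pressure condition}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
The function $g'(s)=P'(s)/s-\kappa$ does not depend on $\rb$, and the hypothesis forces $\mu>0$. Set
\[
W_{\rb}(s):=\int_{\rb}^s(s-y)g'(y)\,dy.
\]
Take $s_1,s_2$ with $g'(s_1)<0<g'(s_2)$. Among the points of $\overline{\{g'>0\}}$ between $s_1$ and $s_2$, let $s_0$ be the nearest to $s_1$. Then $g'\le0$ between $s_0$ and $s_1$, with strict inequality near $s_1$, so $W_{s_0}(s_1)<0$. By continuity there is $\rb$ near $s_0$ with $g'(\rb)>0$ and $W_{\rb}(s_1)<0$. Choose $\nu\in(0,\rb)$ such that $W_{\rb}\ge0$ on $[\rb-\nu,\rb+\nu]$.

In the original variables, the free energy density
\[
\mathfrak f:=\tfrac12\rho|u|^2+W_{\rb}(\rho)+\frac{\mu}{2ab}(b\psi-a\sigma)^2+\frac\mu{2a}|\nabla\psi|^2
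\]
satisfies
\begin{equation}\label{free}
\partial_t\mathfrak f+\dv\Big(\rho u\big(\tfrac12|u|^2+n-\mu\psi\big)-\frac\mu a\partial_t\psi\nabla\psi\Big)=-\frac1\ep\rho|u|^2-\frac\mu a|\partial_t\psi|^2 .
\end{equation}
For $C_c^\infty$ perturbations, this identity can be integrated over $\R^d$. Indeed, on a compact time interval, the functions $n$, $u$, $\psi$ and their first derivatives are bounded. Test their equations with $n/c$, $u$ and $\partial_t\psi$, each multiplied by $e^{-\beta\langle x\rangle}$. Gr\"onwall's lemma gives bounds independent of $\beta\in(0,1)$. Letting $\beta\to0$, we find $(n,u,\psi,\nabla\psi)\in L^\infty_TL^2$ and $\partial_t\psi\in L^2_TL^2$. The flux in \eqref{free} is therefore integrable, and $\int\mathfrak f\,dx$ is nonincreasing.

Let $\rho_0>0$ equal $s_1$ for $|x|\le R$ and $\rb$ for $|x|\ge R+1$, with a fixed smooth radial transition. Take $u_0=0$ and $\phi_0=a\rho_0/b$. Then
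\[
\int\mathfrak f(0)\,dx=W_{\rb}(s_1)|B_R|+O(R^{d-1})<0
\]
for large $R$. If $\|\sigma(t)\|_{L^\infty}\le\nu$ at some time, then $\mathfrak f(t)\ge0$ everywhere, which is a contradiction.
\end{proof}

\section{Relaxation limit}\label{s5}

\subsection{Global well-posedness for the Keller-Segel equations}\label{s51}

In this subsection we drop the stars. System \eqref{KS} can be written as
\begin{equation}\label{KSdiv}
\partial_t\rho=\dv\big(P'(\rho)\nabla\rho-\kappa\rho\nabla K\sigma\big)=\dv(\rho\nabla w),\qquad w:=g(\rho)+\kappa(1-K)\sigma .
\end{equation}
Since $-\Delta K=b(1-K)$, it also reads
\begin{equation}\label{KSnd}
\partial_t\sigma-P'(\rho)\Delta\sigma=f(\sigma):=P''(\rho)|\nabla\sigma|^2-\kappa\nabla\sigma\cdot\nabla K\sigma+\kappa b\rho(1-K)\sigma .
\end{equation}

\begin{lemma}\label{KSloc}
Let $\sigma_0\in X$ and $\inf\rho_0>0$. There is a unique maximal solution on an interval $[0,T^*)$ which, on compact subintervals, has the regularity \eqref{KSreg} and stays away from vacuum. It is classical for $t>0$. If $T^*<\infty$, then $\rho$ does not remain in any compact subset of $(0,\infty)$.
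\end{lemma}

\begin{proof}
Consider $\partial_ty-A\Delta y=f$ with $A\ge A_0>0$ and $A-c_0\in L^\infty_TX$. Then
\[
\partial_ty_j-\dv(A\nabla y_j)=f_j-\nabla A\cdot\nabla y_j+[\Dj,A]\Delta y.
\]
An $L^2$ estimate and \eqref{com1} give, for $k=0,1$,
\begin{equation}\label{par}
\|y\|_{\widetilde L^\infty_T(\B{+k})}+\int_0^T|y|_{k+2}\le C(A_0)\Big(|y(0)|_k+\int_0^T\big(|f|_k+|A|_1|y|_{k+1}\big)\Big).
\end{equation}
The last term is removed by $|y|_{k+1}^2\le|y|_k|y|_{k+2}$ and Gr\"onwall's lemma. The linear equation is then solvable by the method of continuity.

Take $\sigma$ in a ball of large radius $R$ of the space \eqref{KSreg} over $[0,T]$, with $\|\sigma-\sigma_0\|_{L^\infty}\le\frac12\inf\rho_0$ and $T\le1$. Let $y$ solve $\partial_ty-P'(\rho)\Delta y=f(\sigma)$ with datum $\sigma_0$. We have $\|f(\sigma)\|_X\le C_R(1+|\sigma|_2)$ and $\int_0^T|\sigma|_2\le RT^{1/2}$. So for small $T$, \eqref{par} puts $y$ in the same ball, and $\|y-\sigma_0\|_{L^\infty}\lesssim\int_0^T|\partial_ty|_0\le C_RT^{1/2}$.

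If two inputs differ by $\sigma'$, the difference of the outputs has a source bounded in $\B{}$ by $C_R\big((1+|y|_2)|\sigma'|_0+|\sigma'|_1\big)$. The map is therefore a contraction, with constant $C_RT^{1/2}$, for the norm on the left of \eqref{par} with $k=0$. The ball is closed for this norm by Fatou's lemma. This gives existence and uniqueness, with $T$ depending only on $\|\sigma_0\|_X$ and $\inf\rho_0$.

Suppose that $T^*<\infty$ and that $\rho$ stays in a compact subset of $(0,\infty)$. Then \eqref{KSdiv} is uniformly parabolic, and $\rho\nabla K\sigma$ is bounded. The interior De Giorgi-Nash estimate \cite[Ch.~III, \S10]{LSU} bounds a H\"older norm of $\rho$ on $[T^*/4,T^*)\times\R^d$. The operators $K$ and $\nabla K$ preserve such norms. The interior Schauder estimates \cite[Ch.~IV]{lieb}, applied to \eqref{KSdiv} and then to \eqref{KSnd}, bound $\nabla\rho$ and $\nabla^2\rho$ on $[T^*/2,T^*)\times\R^d$. The same argument shows that every solution is classical for $t>0$.

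On $[T^*/2,T^*)$ we repeat the proof of \eqref{par} for $y=\sigma$, using \eqref{com2} in place of \eqref{com1}. By Lemma \ref{tame}, the integrand on the right becomes $C(|\sigma|_k+|\sigma|_{k+1})$. Hence $\|\sigma\|_X$ stays bounded, and the solution extends beyond $T^*$. This is a contradiction.
\end{proof}

We first treat case (B).

\begin{lemma}\label{small}
Assume \eqref{stab}. There is $\alpha_0\in(0,\rb/2]$ such that, if $\sigma_0\in X$ and $\|\sigma_0\|_{L^\infty}\le\alpha_0$, then the conclusions of Theorem \ref{T3} hold and $\sup_t\|\sigma(t)\|_{L^\infty}\le C\|\sigma_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We write the chemotactic force as the divergence of a stress, as in \cite{LT}. With $y:=K\sigma$, we have $\sigma=y-b^{-1}\Delta y$. Therefore
\begin{equation}\label{stress}
\partial_t\sigma-L\sigma=\dv\dv\mathcal N,\qquad\mathcal N:=\Big(P(\rho)-P(\rb)-c_0\sigma-\frac\kappa2y^2-\frac\kappa{2b}|\nabla y|^2\Big)I+\frac\kappa b\nabla y\otimes\nabla y .
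\end{equation}
Let $\mathcal A(T):=\sup_{t\le T}\big(\|\sigma(t)\|_{L^\infty}+t^{1/4}\|\sigma(t)\|_{\dot C^{1/2}}\big)$. This function is continuous, and $\mathcal A(0)=\|\sigma_0\|_{L^\infty}$. The tensor $\mathcal N$ is quadratic, and $K$ and $\nabla K$ have integrable kernels. So, as long as $\mathcal A=\mathcal A(T)\le\rb/2$, we have for $s\le T$
\[
\|\mathcal N_j(s)\|_{L^\infty}\lesssim2^{-j/2}\|\mathcal N(s)\|_{\dot C^{1/2}}\lesssim\mathcal A^2(4^js)^{-1/4}.
\]
Put $m_j(t):=\min\{(4^jt)^{3/4},(4^jt)^{-1/4}\}$. Then $\int_0^t4^je^{-\lambda4^j(t-s)}(4^js)^{-1/4}ds\lesssim m_j(t)$ for each $\lambda>0$. By \eqref{semi}, we also have $\|\Dj(e^{tL}-e^{t\Delta})\sigma_0\|_{L^\infty}\lesssim m_j(t)\|\sigma_0\|_{L^\infty}$. Duhamel's formula and \eqref{semi} thus give
\[
\|\Dj(\sigma(t)-e^{t\Delta}\sigma_0)\|_{L^\infty}\lesssim m_j(t)\big(\|\sigma_0\|_{L^\infty}+\mathcal A^2\big).
\]
Since $\sum_jm_j\lesssim1$ and $2^{j/2}m_j\le t^{-1/4}$, it follows that $\mathcal A\lesssim\|\sigma_0\|_{L^\infty}+\mathcal A^2$. For small $\alpha_0$, continuity gives $\mathcal A\le C\|\sigma_0\|_{L^\infty}$ on $[0,T^*)$. Hence $T^*=\infty$ by Lemma \ref{KSloc}.

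By Lemma \ref{tame}, $|\mathcal N|_{k+2}\lesssim\alpha_0|\sigma|_{k+2}$ for $k=0,1$. After decreasing $\alpha_0$, \eqref{stress} and \eqref{semi} yield
\[
\|\sigma\|_{\widetilde L^\infty(\B{+k})}+\int_0^\infty\big(|\sigma|_{k+2}+|\partial_t\sigma|_k\big)\lesssim|\sigma_0|_k .
\]
In particular, each $\|\sigma_j(t)\|$ tends to zero. Dominated convergence gives $|\sigma(t)|_0\to0$.
\end{proof}

We turn to case (A), and assume \eqref{stab} and \eqref{glob} for the rest of this subsection. Let $\rt$ be the solution with datum $\rb+\dot S_{-q}\sigma_0$. For large $q$, Lemma \ref{small} applies to it, and $\|\rt-\rb\|_{L^\infty(\R_+\times\R^d)}\to0$ as $q\to\infty$. Moreover,
\[
V(t):=\|\nabla\rt(t)\|_{L^\infty}^2+\|\nabla^2\rt(t)\|_{L^\infty}\in L^1(\R_+).
\]

\begin{lemma}\label{entropy}
For every sufficiently large $q$, the difference $r:=\rho-\rt$ satisfies
\begin{equation}\label{ent}
\sup_{t<T^*}\int\min(r^2,|r|)\,dx+\kappa\int_0^{T^*}\|\nabla(1-K)r\|^2dt<\infty .
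\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: integrability.} We have $r(0)\in L^2$, and
\[
\partial_tr=\dv\big(P'(\rho)\nabla r+(P'(\rho)-P'(\rt))\nabla\rt-\kappa r\nabla K\sigma-\kappa\rt\nabla Kr\big).
\]
Test with $re^{-\beta\langle x\rangle}$ on $[0,T]$, where $T<T^*$. The operator $\nabla K$ is bounded on $L^2(e^{-\beta\langle x\rangle}dx)$, uniformly for small $\beta$. Applying Gr\"onwall's lemma and letting $\beta\to0$, we get $r\in L^\infty_TL^2\cap L^2_TH^1$. This bound serves only to justify the computations below, whose constants do not depend on $T$ or on the range of $\rho$.

\emph{Step 2: a truncated relative entropy.} Fix $\nu\in(0,\rb/4)$ and $g_0>0$ such that $g'\ge g_0$ on $[\rb-3\nu,\rb+3\nu]$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(s)=1$ for $|s-\rb|\le2\nu$, and $\chi(s)=0$ for $|s-\rb|\ge3\nu$. Take $q$ so large that $|\rt-\rb|\le\nu$. Define
\[
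\ell:=\log\frac{\rt}{\rb},\qquad\Theta(s):=\rb+\int_{\rb}^s\chi,\qquad S(\rho,\rt):=\int_{\rt}^\rho\Big(\log\frac s{\rb}-\chi(s)\ell\Big)ds .
\]
For $|s-\rb|\le2\nu$, the integrand equals $\log(s/\rt)$. Elsewhere it has the sign of $s-\rt$ and is bounded away from zero. Hence
\begin{equation}\label{Slow}
S\gtrsim\min(r^2,|r|),\qquad\text{and}\qquad S\gtrsim1+\rho\quad\text{where }|\sigma|\ge2\nu .
\end{equation}
Below, $\chi$, $\chi'$ and $\Theta$ are evaluated at $\rho$. We have $\partial_\rho S=\log(\rho/\rb)-\chi\ell$ and $\partial_{\rt}S=1-\Theta/\rt$. A direct computation gives
\[
A:=\rho\nabla\partial_\rho S=(1-\rho\chi'\ell)\nabla\rho-\rho\chi\nabla\ell,\qquad A+\rt\nabla\partial_{\rt}S=\nabla Z,\qquad Z:=\rho-\Theta+(\Theta-\rho\chi)\ell .
\]
The functions $Z$ and $\rho-\Theta$ vanish where $|\sigma|\le2\nu$. They therefore have compact support, and they are $O(S)$ by \eqref{Slow}.

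Differentiate $S$ in time, using \eqref{KSdiv} for $\rho$ and for $\rt$. The resulting flux is
\[
\rho\,\partial_\rho S\,\nabla(w-\tilde w)+(\rho\,\partial_\rho S+\rt\,\partial_{\rt}S)\nabla\tilde w .
\]
It is integrable by Step 1, since its two coefficients are $O(|r|)$ and $O(r^2)$ on $[0,T]$. We obtain
\begin{align}
-\frac d{dt}\int S&=\int A\cdot\nabla(w-\tilde w)+\int\nabla Z\cdot\nabla\tilde w\notag\\
&=\int\Gamma+\kappa\int A\cdot\nabla(1-K)r+\int(\rho-\Theta)\Delta g(\rt)-\int Z\Delta\tilde w,\label{dS}
\end{align}
where
\[
\Gamma:=A\cdot\nabla\big(g(\rho)-g(\rt)\big)+(1-\chi)\nabla\rho\cdot\nabla g(\rt).
\]
The last two integrals in \eqref{dS} are $O(V\int S)$.

\emph{Step 3: coercivity.} Let $\Omega_1:=\{|\sigma|\le2\nu\}$, $\Omega_2:=\{2\nu<|\sigma|<3\nu\}$ and $\Omega_3:=\{|\sigma|\ge3\nu\}$. On $\Omega_1$ we have $A=\nabla r-r\nabla\ell$ and $\nabla(g(\rho)-g(\rt))=g'(\rho)\nabla r+O(|r||\nabla\rt|)$. On $\Omega_2$ we have $1-\rho\chi'\ell\ge\frac34$ for large $q$, and $S\gtrsim1$. On $\Omega_3$ we have $A=\nabla\rho$. By Young's inequality and \eqref{glob},
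\begin{equation}\label{Gamma}
\Gamma\ge\frac{g_0}2|\nabla r|^2-CVS\ \text{ on }\Omega_1,\quad\ \Gamma\ge\frac{g_0}2|\nabla\rho|^2-CVS\ \text{ on }\Omega_2,\quad\ \Gamma=g'(\rho)|\nabla\rho|^2\ge0\ \text{ on }\Omega_3 .
\end{equation}
The symbol of $1-K$ lies in $[0,1]$. Hence
\[
\int A\cdot\nabla(1-K)r\ge\tfrac12\|\nabla(1-K)r\|^2-\tfrac12\|A-\nabla r\|^2 .
\]
Since $A-\nabla r=-\rho\chi'\ell\nabla\rho+(\rt-\rho\chi)\nabla\ell$ and $|\rt-\rho\chi|^2\lesssim S$, we have
\[
\|A-\nabla r\|^2\lesssim\|\ell\|_{L^\infty}^2\int_{\Omega_2}|\nabla\rho|^2+V\int S .
\]
For large $q$, the first term is absorbed by \eqref{Gamma}. Thus
\[
\frac d{dt}\int S+\frac\kappa2\|\nabla(1-K)r\|^2\le CV\int S.
\]
As $V\in L^1(\R_+)$ and $\int S$ is finite at $t=0$, \eqref{ent} follows.
\end{proof}

To pass to pointwise bounds we use the Gagliardo-Nirenberg inequality, in a form valid for every $d\ge1$:
\begin{equation}\label{GN}
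\iint|y|^{2+4/d}\,dx\,dt\lesssim\Big(\sup_t\|y\|^2\Big)^{2/d}\int\|\nabla y\|^2dt .
\end{equation}
The next lemma requires no lower bound on $\rho$, although the diffusion may degenerate at vacuum.

\begin{lemma}\label{DG}
Let $\kappa>0$ and $0<\vartheta\le\frac12$. There is $\gamma=\gamma(\vartheta,d,\kappa,b)>0$ with the following property. Let $\Lambda\ge\rb$ and $I=[t_1-1/\Lambda,t_1]\subset(0,T^*)$, and suppose that $\rho\le\Lambda$ on $I\times\R^d$. Let $k\in[2\vartheta\Lambda,\Lambda]$ satisfy $\pm(k-\rb)>0$. If
\[
\Lambda\,\big|\{(t,x)\in I\times\R^d:\ \pm(\rho-k)>0\}\big|\le\gamma,
\]
then $\pm(\rho(t_1,x)-k)\le\vartheta\Lambda$ for all $x$.
\end{lemma}

\begin{proof}
For $s\in[-1,0]$, the function $y(s,x):=\rho(t_1+s/\Lambda,x)/\Lambda$ takes values in $(0,1]$ and solves
\[
\partial_sy=\dv\big(y\,(h'(\rho)\nabla y-\kappa\nabla Ky)\big).
\]
For $i\ge0$, set $l_i:=k/\Lambda\pm\vartheta(1-2^{-i})$, so that $l_i\ge\vartheta$. Define
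\[
y^{(i)}:=\max\{\pm(y-l_i),0\},\qquad\beta_i:=\big(y\log(y/l_i)-y+l_i\big)\mathbf 1_{\{y^{(i)}>0\}} .
\]
These functions have compact support. They satisfy $y^{(i)}\le1$ and $\frac12(y^{(i)})^2\le\beta_i\le\vartheta^{-1}(y^{(i)})^2$. Test the equation with $\log(y/l_i)\mathbf 1_{\{y^{(i)}>0\}}$. Using $h'\ge\kappa$, $-\Delta K=b(1-K)$ and $|y-Ky|\le1$, we get
\begin{equation}\label{cacc}
\frac d{ds}\int\beta_i+\kappa\|\nabla y^{(i)}\|^2\le\pm\kappa b\int y^{(i)}(y-Ky)\le\kappa b\,\big|\{y^{(i)}(s)>0\}\big| .
\end{equation}
Let $s_i:=-\frac12-2^{-i-1}$, and let $m_i$ be the measure of $\{y^{(i)}>0\}$ in $(s_i,0)\times\R^d$. Integrate \eqref{cacc} from a starting time in $(s_i,s_{i+1})$, and average over that time. This gives
\[
\sup_{[s_{i+1},0]}\|y^{(i)}\|^2+\int_{s_{i+1}}^0\|\nabla y^{(i)}\|^2\le C2^im_i .
\]
Where $y^{(i+1)}>0$, we have $y^{(i)}>\vartheta2^{-i-1}$. So \eqref{GN} yields $m_{i+1}\le C^{i+1}m_i^{1+2/d}$. Since $m_0\le\gamma$, it follows that $m_i\to0$ when $\gamma$ is small. Hence $\pm(y-k/\Lambda)\le\vartheta$ on $[-\frac12,0]\times\R^d$.
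\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Case (B) is Lemma \ref{small}. In case (A), fix $q$ such that Lemma \ref{entropy} holds and $|\rt-\rb|\le\alpha_0/4$. Suppose first that $\kappa>0$.

\emph{Step 1: upper bound.} Fix $\tau\in(0,T^*)$. For $T\in(\tau,T^*)$, let $\Lambda:=\sup_{[0,T]\times\R^d}\rho$. Suppose that $\Lambda$ exceeds $1/\tau$, $8\rb$ and $\sup_{[0,\tau]\times\R^d}\rho$. Since $\sigma$ vanishes at spatial infinity uniformly on $[0,T]$, the value $\Lambda$ is attained at some time $t_1>\tau$. By \eqref{ent}, $|\{\rho(t)>\Lambda/2\}|\le C/\Lambda$ for all $t$, with $C$ independent of $T$. If $C/\Lambda\le\gamma$, then Lemma \ref{DG} with $k=\Lambda/2$ and $\vartheta=\frac14$ gives $\rho(t_1)\le3\Lambda/4$, a contradiction. Hence $\rho\le\Lambda_0$ on $[0,T^*)\times\R^d$, for some $\Lambda_0\ge2\rb$.

\emph{Step 2: global existence.} The last term in \eqref{KSnd} equals $\kappa b\rho(\rho-K\rho)$, which is at least $-\kappa b\Lambda_0\rho$. The other terms of $f(\sigma)$ are drift terms. The comparison principle for linear equations gives $\rho(t)\ge e^{-\kappa b\Lambda_0t}\inf\rho_0$. By Lemma \ref{KSloc}, $T^*=\infty$.

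\emph{Step 3: eventual smallness.} Now \eqref{ent} gives $r\in L^\infty(\R_+;L^2)$. By Plancherel's theorem, for every $\beta>0$,
\[
\|\nabla r\|^2\le\beta\|r\|^2+C_\beta\|\nabla(1-K)r\|^2.
\]
Using \eqref{ent} again, we deduce that
\begin{equation}\label{vanish}
\int_{t-1/\Lambda_0}^t\|\nabla r\|^2\to0\qquad\text{as }t\to\infty .
\end{equation}
Where $|\sigma|>\alpha_0/2$, we have $|r|>\alpha_0/4$. By \eqref{GN}, the measure of this set in $[t-1/\Lambda_0,t]\times\R^d$ tends to zero. Apply Lemma \ref{DG} with $\Lambda=\Lambda_0$, $k=\rb\pm\alpha_0/2$ and $\vartheta=\alpha_0/(2\Lambda_0)$. We obtain $\|\sigma(t_1)\|_{L^\infty}\le\alpha_0$ for large $t_1$. Lemma \ref{KSloc} on $[0,t_1]$ and Lemma \ref{small} on $[t_1,\infty)$ give all the conclusions.

If $\kappa=0$, the maximum principle keeps $\rho$ in $[\inf\rho_0,\sup\rho_0]$, which replaces Steps 1 and 2. On this interval, $g'=h'\ge\kappa'$ for some $\kappa'>0$. By \eqref{Slow} and \eqref{Gamma}, $\Gamma\ge C^{-1}|\nabla r|^2-CVS$ everywhere. So \eqref{dS} gives $\nabla r\in L^2(\R_+;L^2)$, and \eqref{vanish} follows. Inequality \eqref{cacc} holds with $\kappa'$ on the left and zero on the right. Thus Lemma \ref{DG} remains valid, with $\gamma$ depending on $\kappa'$, and Step 3 concludes the proof.
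\end{proof}

\subsection{Quantitative error estimates}

\begin{proof}[Proof of Theorem \ref{T4}]
In the notation of Section \ref{s3},
\[
\rho^\ep-\rho^*=\Sigma,\qquad u^\ep-u^*=U+v,\qquad\phi^\ep-\phi^*=\Psi+(\pa-\psi^*).
\]
The density bounds follow from \eqref{diff}, \eqref{Psi} and \eqref{final}. By \eqref{cut} and \eqref{final}, $\int_0^\infty|U+v|_1\lesssim\delta+\ep\int_0^\infty|\sigma^*|_3\lesssim\delta$. The bound on the concentration follows from \eqref{psiapp} and \eqref{Psi2}.
\end{proof}

\section{Appendix}\label{s6}

\subsection{Functional spaces}

We use the homogeneous dyadic blocks $\Dj$ and the cut-offs $\dot S_j$ of \cite[Ch.~2]{BCD}, acting on tempered distributions $f$ such that $\dot S_jf\to0$ in $L^\infty$ as $j\to-\infty$. We set
\[
\|f\|_{\dot B^s_{2,1}}:=\sum_j2^{js}\|f_j\|,\qquad\|f\|_{\widetilde L^\infty_T(\dot B^s_{2,1})}:=\sum_j2^{js}\sup_{[0,T]}\|f_j\|.
\]
Additive constants are ignored in these norms. The space $\B{}$ embeds in the continuous functions that vanish at infinity, so $X\hookrightarrow W^{1,\infty}$. For bounded $f$, the H\"older seminorm $\|f\|_{\dot C^{1/2}}$ is equivalent to $\sup_j2^{j/2}\|f_j\|_{L^\infty}$. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$.

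\subsection{Technical lemmas}

The first lemma is classical for $|\cdot|_k$. For related hybrid composition estimates, see the appendix of \cite{CHS}.

\begin{lemma}\label{tame}
Let $|\cdot|_\star$ be either $|\cdot|_k$ with $k\ge0$, or $|\cdot|_\sharp$. Let $f,y\in\B{}$, possibly vector-valued, and let $\Phi$ be smooth near a compact set containing the range of $f$. Then
\[
|fy|_\star\lesssim\|f\|_{L^\infty}|y|_\star+\|y\|_{L^\infty}|f|_\star,\qquad|\Phi(f)-\Phi(0)|_\star\le C|f|_\star,
\]
where $C$ depends on $\Phi$ and on that compact set.
\end{lemma}

\begin{proof}
After a cut-off, we may assume that $\Phi$ is defined everywhere. Bony's decomposition gives
\[
\|\Dj(fy)\|\lesssim\sum_{i\ge j-4}\big(\|f\|_{L^\infty}\|y_i\|+\|y\|_{L^\infty}\|f_i\|\big).
\]
Meyer's linearization reads $\Phi(f)-\Phi(0)=\sum_i\big(\int_0^1\Phi'(\dot S_if+sf_i)ds\big)f_i$. With Bernstein's inequality, it gives for every integer $m\ge0$
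\[
\|\Dj\Phi(f)\|\le C_m\sum_i\min(1,2^{-m(j-i)})\|f_i\| .
\]
The weights $\varpi_j$ defining $|\cdot|_\star$ satisfy $2^{d/2}\le\varpi_{j+1}/\varpi_j\le2^{m-1}$ for large $m$. Multiplying by $\varpi_j$ and summing the geometric series in $j$ proves both estimates.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.100 and the remarks following it]{BCD}}]
For $k\in\{0,1\}$, the quantity $\mathcal C_k:=\sum_j2^{j(d/2+k)}\|[A,\Dj]\nabla f\|$ satisfies
\begin{align}
\mathcal C_k&\lesssim|A|_1|f|_k,\label{com1}\\
\mathcal C_k&\lesssim\|\nabla A\|_{L^\infty}|f|_k+\|\nabla f\|_{L^\infty}|A|_k.\label{com2}
\end{align}
\end{lemma}

\begin{lemma}
If $\ep\partial_ty+(b-\Delta)y=f$, then
\begin{gather}
\ep\sup_{[s,t]}\|y_j\|+(1+4^j)\int_s^t\|y_j\|\lesssim\ep\|y_j(s)\|+\int_s^t\|f_j\|,\label{heat1}\\
|y(t)|_k\le e^{-bt/\ep}|y(0)|_k+\int_0^t\ep^{-1}e^{-b(t-s)/\ep}|f(s)|_k\,ds.\label{heat2}
\end{gather}
Under \eqref{stab}, there is $\lambda>0$ such that, for $1\le p\le\infty$,
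\begin{equation}\label{semi}
\|e^{tL}f_j\|_{L^p}\lesssim e^{-\lambda4^jt}\|f_j\|_{L^p},\qquad\|(e^{tL}-1)f_j\|_{L^p}\lesssim4^jt\|f_j\|_{L^p}.
\end{equation}
The same bounds hold with $\Delta$ in place of $L$.
\end{lemma}

\begin{proof}
The first two bounds follow from Duhamel's formula and Plancherel's theorem. The symbol $\mathfrak m$ of $-L$ satisfies $\mathfrak m(\xi)\ge(c_0-\kappa\rb)|\xi|^2$ and $|\partial^\alpha\mathfrak m(\xi)|\lesssim|\xi|^{2-|\alpha|}$. On a fixed annulus, each derivative of $e^{-t\mathfrak m(2^j\xi)}$ is therefore $O(e^{-\lambda4^jt})$. This bounds the $L^1$ norm of the localized kernel and proves the first part of \eqref{semi}. Likewise $\|Lf_j\|_{L^p}\lesssim4^j\|f_j\|_{L^p}$, and integrating $Le^{sL}f_j$ over $[0,t]$ proves the second part.
\end{proof}

\begin{lemma}\label{local}
Fix $\ep>0$. Let $(\sigma,u)(0)\in X$, $\inf\rho(0)>0$ and $\psi(0)\in\B{}$. Then \eqref{sys} has a unique solution away from vacuum on some interval $[0,T]$, with
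\[
(n,u)\in C([0,T];X),\qquad\psi\in C([0,T];\B{})\cap L^1_T(\B{+2}).
\]
Moreover, $(n,u)\in\widetilde L^\infty_T(X)$. The time $T$ depends only on $\ep$, $\inf\rho(0)$ and a bound for the norms of the data.
\end{lemma}

\begin{proof}
We use the iteration for symmetrizable systems \cite[Ch.~4]{BCD}. Consider pairs $(\hat n,\hat u)$ of norm at most $R$ in $\widetilde L^\infty_T(X)$, with $\hat n(0)=n(0)$ and $\|\partial_t\hat n\|_{L^\infty}\le R'$. If $TR'$ is small, the associated density stays in a fixed compact subset of $(0,\infty)$. Let $\hat\psi$ solve the third equation of \eqref{sys} with this density. By \eqref{heat1}, $\|\nabla\hat\psi\|_{L^1_T(X)}\lesssim|\psi(0)|_0+TR$. Define $(n,u)$ by the linear system
\[
(\partial_t+\hat u\cdot\nabla)n+\hat c\dv u=0,\qquad\ep^2(\partial_t+\hat u\cdot\nabla)u+u+\nabla n=\mu\nabla\hat\psi,
\]
with the given data. For a general right-hand side $f$, the energy $\int(n_j^2/\hat c+\ep^2|u_j|^2)$ and \eqref{com1} give
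\begin{equation}\label{hyp}
\|(n,u)\|_{\widetilde L^\infty_T(\B{+k})}\le Ce^{C(R+R')T}\Big(|(n,u)(0)|_k+\int_0^T|f|_k\Big),\qquad k=0,1 .
\end{equation}
This estimate also gives solvability, after smoothing the coefficients and truncating the data and the source in frequency.

Choose $R$ large in terms of the data, then $R'=CR(1+R)$, and then $T$ small. The map $(\hat n,\hat u)\mapsto(n,u)$ preserves the set described above. By \eqref{heat1} and Lemma \ref{tame}, the difference of two outputs has a source bounded in $L^1_T(\B{})$ by $C_RT$ times the $L^\infty_T(\B{})$ distance between the inputs. So \eqref{hyp} with $k=0$ makes the map a contraction for small $T$, and it also proves uniqueness. The fixed point lies in $\widetilde L^\infty_T(X)$ by Fatou's lemma. Its dyadic blocks are continuous in time and their series converges uniformly, which gives continuity with values in $X$.
\end{proof}

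\end{document}
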